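\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cat}{\mathsf c}
\newcommand{\cmon}{\mathsf c_{\mathrm{mon}}}
\newcommand{\ty}[1]{\langle #1\rangle}

\begin{document}

\title[Arithmetic of non-principal orders]{A short proof of Philipp's theorem on the arithmetic of non-principal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be a non-principal order in an algebraic number field whose localizations are half-factorial. A theorem of Philipp controls the factorizations in $\OO$ by means of its Picard group. It gives exact values for several invariants when this group has two elements and the localizations have exponent one. We give a short proof which works directly with invertible ideals and needs neither block monoids nor monoids of relations. The proof also lowers the bound for the catenary degree from the square of the Davenport constant to twice that constant.
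\end{abstract}

\maketitle

\section{Introduction and Main Result}

In a noetherian domain $R$, factorizations into atoms exist, but even their lengths need not be unique. The elasticity $\rho(R)$ measures how large the ratio of two lengths of one element can be, and the set of distances $\Delta(R)$ records the gaps between consecutive lengths. If every element has only one length, $R$ is called half-factorial. The catenary degree $\cat(R)$, its monotone variant $\cmon(R)$, and the tame degree $\mathsf t(R)$ measure how many atoms must be exchanged at a time in order to pass between factorizations. Definitions are given in Section~\ref{sec:pre}.

For rings of integers these invariants are governed by the class group. The first result of this kind is Carlitz's theorem that half-factoriality is equivalent to class number at most two \cite{Ca}, and \cite{GHK} presents the general theory. Among non-principal orders, half-factoriality was characterized by Halter-Koch in the quadratic case \cite[Theorem 3.7.15]{GHK} and by Kainrath in the local case \cite{Ka}. Philipp \cite{Ph} then studied the orders all of whose localizations are half-factorial. Later, Geroldinger, Kainrath and Reinhart characterized half-factoriality for seminormal orders and showed that there it is equivalent to $\cat\le2$ \cite[Theorem 6.2]{GKR}. Brantner, Geroldinger and Reinhart found orders with $\min\Delta>1$ \cite{BGR}, and Rago characterized all half-factorial orders \cite{Ra}.

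Our aim is a short proof of Philipp's main theorem \cite[Theorem 1.1]{Ph}. The later papers overlap with its assertions on half-factoriality, but the only complete proof we know is the original one. We write $\mathsf D(G)$ for the Davenport constant of $G$ and put $\min\emptyset=0$.

\begin{theorem}\label{main}
Let $\OO$ be a locally half-factorial order in an algebraic number field, with integral closure $\Ob\ne\OO$. Put $G=\Pic(\OO)$, and let $\mathcal P^*$ be the set of prime ideals of $\OO$ containing the conductor $(\OO:\Ob)$.
\begin{enumerate}
\item For $|G|=1$, the order $\OO$ is half-factorial.
\item For $|G|\ge3$, we have $3\le\cat(\OO)\le2\mathsf D(G)\le\mathsf D(G)^2$, $\min\Delta(\OO)=1$, and $\rho(\OO)>1$.
\item For $|G|=2$, we have $\rho(\OO)\le2$, $2\le\cat(\OO)\le4$, and $\min\Delta(\OO)\le1$.

Suppose moreover that every localization of $\OO$ has exponent $1$, and let $k$ be the number of $\pp\in\mathcal P^*$ with $[\Ob_\pp^\times/\OO_\pp^\times]=G$. Then
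\[
\cmon(\OO)=\cat(\OO)=2+\min\{2,k\},\qquad
\rho(\OO)=\tfrac12\cat(\OO),\qquad
\Delta(\OO)=[1,\cat(\OO)-2].
\]
Each of the conditions $\cmon(\OO)=2$ and $\cat(\OO)=2$ is equivalent to the half-factoriality of $\OO$. So is $\mathsf t(\OO)=2$, provided that $[\pp]=0$ for all $\pp\in\mathcal P^*$.
\end{enumerate}
Thus $\min\Delta(\OO)\le1$ in all cases.
\end{theorem}

The only difference from the statement in \cite{Ph} is the bound $2\mathsf D(G)$, which sharpens $\mathsf D(G)^2$.

The original proof passes to a $T$-block monoid and applies the theory of the monoid of relations. It refines a general estimate for saturated submonoids, lists fifteen families of relations, and constructs monotone chains through a long nested case analysis. We replace these steps by two inductions. The first (Proposition~\ref{prop:cat}) gives $\cat(\OO)\le2\mathsf D(G)$ for all non-trivial $G$ at once, by comparing the two ends of an ordered factorization into ideals. The second (Proposition~\ref{prop:mon}) treats the monotone catenary degree. It views a factorization as a multigraph on the prime ideals, and shows that one move suffices to give two factorizations an atom of the same type. No result of \cite{Ph} is used. Besides textbook facts on orders we quote only Kainrath's local criterion, on which the original proof also relies and which is trivial in exponent one.

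Several ingredients are borrowed. The local exchange property, the description of the atoms, the relations giving the lower bounds, and the substance of the argument for $\mathsf t(\OO)=2$ are in \cite{Ph}. Grouping factorizations by common atoms is the method of \cite{CGLPR}. The first induction adapts the usual connectedness argument for Kneser graphs. Its bound was suggested by Derksen's degree bound for relations among invariants \cite{De}; see \cite{Do} for the connection with catenary degrees of block monoids. The second induction extends the classical edge-switching argument for multigraphs with given degrees \cite{Ha}.

Section~\ref{sec:pre} fixes notation and states the quoted results. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:cons} records two by-products.

\section{Preliminaries}\label{sec:pre}

We use the language of \cite{GHK}, and $[i,j]$ denotes an interval of integers. Monoids are commutative and cancellative. Let $H$ be a reduced atomic monoid. For $a\in H$, let $\mathsf Z(a)$ be the set of unordered factorizations of $a$ into atoms, and let $\mathsf L(a)$ be the set of their lengths $|z|$. Then $\rho(H)$ is the supremum of $\sup\mathsf L(a)/\min\mathsf L(a)$ over all $a\ne1$, and $\Delta(H)$ consists of the differences of consecutive elements of the sets $\mathsf L(a)$. The \emph{distance} $\mathsf d(z,z')$ is the larger of the two lengths that remain after the common atoms of $z$ and $z'$ have been cancelled.

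\begin{definition}
An \emph{$N$-chain} is a finite sequence in some $\mathsf Z(a)$ whose consecutive members have distance at most $N$. It is \emph{monotone} if the lengths do not decrease. Each of the following invariants is the least $N\in\mathbb N_0\cup\{\infty\}$ having the stated property for all $a\in H$.
\begin{itemize}
\item $\cat(H)$: any $z,z'\in\mathsf Z(a)$ are joined by an $N$-chain.
\item $\cmon(H)$: any $z,z'\in\mathsf Z(a)$ with $|z|\le|z'|$ are joined by a monotone $N$-chain.
\item $\mathsf t(H)$: for each $z\in\mathsf Z(a)$ and each atom $u\mid a$, some $z'\in\mathsf Z(a)$ contains $u$ and has $\mathsf d(z,z')\le N$.
\end{itemize}
\end{definition}

Two different factorizations of one element each keep at least two atoms after cancellation, so that $\mathsf d(z,z')\ge2+\bigl||z|-|z'|\bigr|$. Hence, if $H$ is not factorial,
\begin{equation}\label{eq:basic}
2\le\cat(H)\le\cmon(H)\qquad\text{and}\qquad\Delta(H)\subset[1,\cat(H)-2].
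\end{equation}
We always have $\cat(H)\le\mathsf t(H)$: bring an atom of $z'$ into $z$, cancel it, and repeat. If $H$ is half-factorial, and every atom dividing a product of atoms divides a subproduct of at most $N$ of them, then $\mathsf t(H)\le N$, because only that subproduct has to be refactored.

The \emph{Davenport constant} $\mathsf D(G)$ of a finite abelian group $G$ is the least $m$ such that every sequence of $m$ elements of $G$ has a non-empty subsequence with sum $0$. It is at least $2$ if $|G|\ge2$, and equals $2$ if $|G|=2$.

\subsection*{Notions for orders}
Let $\OO$ be an order in a number field $K$. By a \emph{prime} we mean a non-zero prime ideal of $\OO$, and we call it \emph{regular} if it is not in $\mathcal P^*$. Put $D_\pp=(\OO_\pp\setminus\{0\})/\OO_\pp^\times$. The following facts are standard; see \cite[Chapter I, \S12]{Ne} and \cite[Theorem 3.7.1 and Corollary 2.11.16]{GHK}.
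\begin{itemize}
\item Localization identifies the group of invertible fractional ideals with $\bigoplus_\pp K^\times/\OO_\pp^\times$, and the monoid of invertible integral ideals with $D=\coprod_\pp D_\pp$.
\item The integral closure $\Ob_\pp$ of $\OO_\pp$ is a semilocal principal ideal domain, finite over $\OO_\pp$. The ring $\OO_\pp$ is a discrete valuation ring if and only if $\pp$ is regular, and then $\pp$ is a prime element of $D$.
\item The group $G=\Pic(\OO)$ is finite, and each class contains infinitely many regular primes.
\end{itemize}
We write $a_\pp$ for the components of an invertible fractional ideal $a$, and $[a]\in G$ for its class. In particular, $[x]$ is defined for $x\in K^\times/\OO_\pp^\times$. The arithmetical invariants of $\OO$ are those of its monoid of non-zero principal ideals
\[
H=\{a\in D\mid[a]=0\}.
\]
For elements of $H$, divisibility in $H$ and in $D$ are the same. If $\OO\ne\Ob$, then $H$ is not factorial.

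The order $\OO$ is \emph{locally half-factorial} if every $\OO_\pp$ is half-factorial. A localization $\OO_\pp$ has \emph{exponent $1$} (as a finitely primary monoid) if it contains the Jacobson radical of $\Ob_\pp$. We need one implication of Kainrath's criterion, which is also reproduced in \cite[Proposition 3.2]{Ra}.

\begin{theorem}[{\cite[Theorem 3.3]{Ka}}]\label{kainrath}
If $\OO_\pp$ is half-factorial and $\Ob_\pp$ is a discrete valuation ring, then every element of $K$ of value $2$ is a product of two elements of $\OO_\pp$ of value $1$.
\end{theorem}

A prime $\pp\in\mathcal P^*$ is not invertible. As in the proof in \cite{Ph}, the symbol $[\pp]$ in Theorem~\ref{main} stands for $[\pi\OO_\pp^\times]$, where $\pi$ is a prime element of $\Ob_\pp$. We use it only when $k=0$, and then, by Lemma~\ref{lem:local}, the choice of $\pi$ does not matter.

\section{Proof of the main theorem}\label{sec:proof}

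Let $\OO$ be as in Theorem~\ref{main}, and keep the notation $H\subset D$ and $G$. The monoid $D$ is half-factorial, and we denote its length function by $\ell$. The atoms of $D_\pp$ are called the \emph{local atoms at $\pp$}. Together they form the atoms of $D$.

\subsection*{General bounds}

\begin{lemma}\label{lem:local}
Each $\Ob_\pp$ is a discrete valuation ring, and the local atoms at $\pp$ are the elements of $D_\pp$ of value $1$. Moreover, $\cat(D)\le3$.
\end{lemma}

\begin{proof}
The first claim has a well-known proof. Suppose that $\Ob_\pp$ has non-associated prime elements $\pi_1,\pi_2$, with valuations $v_1,v_2$. Both valuations are positive on the non-units of $\OO_\pp$. Take a non-unit $f\ne0$ of $\OO_\pp$ with $f\Ob_\pp\subset\OO_\pp$, and write $f=bc$ with $b$ a power of $\pi_1$ and $v_1(c)=0$. Then $f^{n+2}=(fb^n)(fc^n)$ has a factorization in $\OO_\pp$ of length at least $n+2$, and one of length at most $v_2(f)+v_1(f)$. For large $n$ this contradicts half-factoriality.

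By Theorem~\ref{kainrath}, every element of $K$ of value $n\ge2$ is a product of $n$ elements of $\OO_\pp$ of value $1$. This identifies the local atoms. It also shows that a local atom at $\pp$ divides any product of three local atoms at $\pp$, since the quotient has value $2$. Hence $\cat(D)\le\mathsf t(D)\le3$.
\end{proof}

\begin{proposition}\label{prop:cat}
If $|G|\ge2$, then $\rho(H)\le\mathsf D(G)$ and $\cat(H)\le2\mathsf D(G)$.
\end{proposition}

\begin{proof}
Put $m=\mathsf D(G)\ge2$. Every product of $m$ local atoms is divisible by an atom of $H$. Therefore $1\le\ell(u)\le m$ for every atom $u$ of $H$, which gives $\rho(H)\le m$.

Call two factorizations in $H$ equivalent if they are joined by a $2m$-chain. We show by induction on $n=\ell(a)$ that all factorizations of $a\in H$ are equivalent. This is clear if $n\le2m$, so let $n\ge2m+1$. For an atom $u$ of $H$ dividing $a$, the induction hypothesis for $a/u$ puts all factorizations of $a$ containing $u$ into one equivalence class $C(u)$. If $uv\mid a$, then $C(u)=C(v)$.

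Let $\mathbf x=(x_1,\dots,x_n)$ be an ordered factorization of $a$ into local atoms. Choose any atoms $u,v$ of $H$ with
\[
u\mid x_1\cdots x_m\qquad\text{and}\qquad v\mid x_{n-m+1}\cdots x_n .
\]
Then $uv\mid a$, so $C(u)=C(v)$. As $u$ and $v$ were chosen independently, this class depends on neither choice. Call it $C(\mathbf x)$. It is determined by the first $m$ entries of $\mathbf x$, and also by the last $m$ entries.

Since $n\ge2m+1$, swapping two adjacent entries leaves one of these two blocks untouched. So $C(\mathbf x)$ does not depend on the order of the entries. Two factorizations of $a$ in $D$ at distance at most $3$ have at least $n-3\ge m$ entries in common, and listing these first shows that they give the same class. As $\cat(D)\le3$, the class $C(\mathbf x)$ is the same for all $\mathbf x$. Finally, any atom $u$ of $H$ dividing $a$ divides $x_1\cdots x_m$ for some $\mathbf x$, because $\ell(u)\le m$. Thus all the classes $C(u)$ coincide.
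\end{proof}

When $|G|=2$, we call a local atom \emph{even} if its class is $0$, and \emph{odd} otherwise. An atom of $H$ is then an even local atom or a product of two odd ones.

\begin{lemma}\label{lem:one}
If $|G|\ge3$, or if $|G|=2$ and $H$ is not half-factorial, then $1\in\Delta(H)$.
\end{lemma}

\begin{proof}
For $|G|\ge3$ we use a classical relation, in the manner of Carlitz. Choose non-zero $g_1,g_2,g_3\in G$ with sum $0$, and regular primes with $[\pp_i]=g_i$ and $[\qq_i]=-g_i$. In
\[
(\pp_1\pp_2\pp_3)(\qq_1\qq_2\qq_3)=(\pp_1\qq_1)(\pp_2\qq_2)(\pp_3\qq_3)
\]
every bracket is an atom of $H$, since none of the primes is principal.

Let $|G|=2$. If we split the factors of $z\in\mathsf Z(a)$ into local atoms, exactly $2(\ell(a)-|z|)$ of these are odd. So some element has two factorizations in $D$ with different numbers of odd atoms. One step of a $3$-chain between them gives a relation $x_1\cdots x_n=y_1\cdots y_n$ of local atoms, with $n\le3$, in which these numbers differ. They have the same parity, so we may assume that they are $j+2$ on the left and $j$ on the right. Let $\qq$ be an odd regular prime. As $\qq$ is prime in $D$, its product with any odd local atom is an atom of $H$. Multiply the relation by $\qq^{j+2}$ and attach one $\qq$ to each odd $x_i$ and each odd $y_i$. The left side becomes a product of $n$ atoms of $H$. The right side becomes a product of $n$ atoms and the further atom $\qq^2$.
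\end{proof}

\subsection*{Two classes and exponent one}
In this subsection $|G|=2$, every localization has exponent $1$, and
\[
N=2+\min\{2,k\}.
\]
We denote primes by $p,q,r,s$. The local atoms at $p$ are now all the elements of $K^\times/\OO_p^\times$ of value $1$, so they form a coset of $U_p=\Ob_p^\times/\OO_p^\times$. In particular,
\begin{equation}\label{eq:exchange}
\text{a local atom at $p$ divides every product of two local atoms at $p$.}
\end{equation}
Call $p$ \emph{mixed} if it carries both even and odd local atoms. This means that $[U_p]=G$, so there are exactly $k$ mixed primes. By \eqref{eq:exchange}, at a mixed prime every product of two even local atoms is also a product of two odd ones, and conversely.

It follows that the atoms of $H$ are of two kinds.
\begin{itemize}
\item A \emph{point}, of \emph{type} $\ty p$, is an even local atom at $p$.
\item An \emph{edge}, of \emph{type} $\ty{pq}=\ty{qp}$, is a product of two odd local atoms, at its \emph{ends} $p$ and $q$. Here $p=q$ is allowed, except that the type $\ty{pp}$ is \emph{forbidden} when $p$ is mixed.
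\end{itemize}
Indeed, a product of two odd local atoms fails to be an atom of $H$ exactly when it is also a product of two even ones.

In a factorization, factors with the types on the left below can be replaced by atoms with the types on the right, as long as no forbidden type appears:
\begin{align*}
\ty{pq}\ty{rs}&\longrightarrow\ty{pr}\ty{qs},\tag{M1}\\
\ty p\ty p\ty{qr}&\longrightarrow\ty{pq}\ty{pr}&&\text{if $p$ is mixed},\tag{M2}\\
\ty p\ty p\ty q\ty q&\longrightarrow\ty{pq}\ty{pq}&&\text{if $p\ne q$ are mixed},\tag{M3}\\
\ty p\ty p\ty{qr}\ty{qs}&\longrightarrow\ty q\ty q\ty{pr}\ty{ps}&&\text{if $p\ne q$ are mixed}.\tag{M4}
\end{align*}
The move (M1) only regroups local atoms. For the other moves, first trade an even pair for an odd pair, or conversely, at each of the indicated mixed primes, and then regroup. Every move has distance at most $N$, since (M2) occurs only if $k\ge1$, and (M3) and (M4) only if $k\ge2$.

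\begin{lemma}\label{lem:type}
Let $u$ be a factor of $z\in\mathsf Z(a)$, and let $u'\mid a$ be an atom of $H$ of the same type. Then a $2$-chain of factorizations of equal length leads from $z$ to a factorization containing $u'$.
\end{lemma}

\begin{proof}
Suppose that $u_p\ne u'_p$. These components have the same value and the same class, so $\varepsilon=u'_p/u_p$ lies in $U_p$ and $[\varepsilon]=0$. Since $u'_p$ divides $a_p$ but not $u_p$, another factor $v$ of $z$ has $v_p\ne1$. Multiplication by $\varepsilon^{\pm1}$ permutes the local atoms at $p$ and preserves their parity. So we may replace $u,v$ by the atoms $u\varepsilon,v\varepsilon^{-1}$, which have the same types. Do this for each $p$ with $u_p\ne u'_p$.
\end{proof}

\begin{proposition}\label{prop:mon}
We have $\cmon(H)\le N$.
\end{proposition}

\begin{proof}
Let $z,z'\in\mathsf Z(a)$ with $|z|\le|z'|$. We construct a monotone $N$-chain by induction on $\ell(a)$, the case $a=1$ being trivial. If some type occurs in both $z$ and $z'$, we create a common atom by Lemma~\ref{lem:type}, cancel it, and apply the induction hypothesis.

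Assume therefore that no type occurs in both. By the case just treated, it suffices to apply one move to $z$ or to $z'$ so that the result has length in $[|z|,|z'|]$ and shares a type with the other factorization. We first observe:
\begin{itemize}
\item[$(*)$] If one of $z,z'$ has a point at $p$, then $p$ is mixed, this factorization has at least two points at $p$, and the other has at least two edges at $p$.
\end{itemize}
Indeed, the other factorization has no point at $p$, so all its $\ell(a_p)$ local atoms at $p$ are odd. Thus $p$ is mixed, and these local atoms lie in different edges. The parity of the number of odd local atoms at $p$ is determined by $[a_p]$. So the first factorization has an even number of points at $p$, and $(*)$ follows.

Note also that a factorization of $a$ with $e$ points has length $(\ell(a)+e)/2$. Hence $z'$ has at least as many points as $z$.

\smallskip
\noindent\textbf{Case 1.} Both have a point, say $z'$ at $p$ and $z$ at $q$.

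Then $p\ne q$, and both are mixed. The type $\ty{pq}$ is absent from one of $z,z'$. If it is absent from $z'$, then by $(*)$ the factorization $z'$ contains $\ty p\ty p\ty{qr}\ty{qs}$ with $r,s\ne p$. Now (M4) creates a point at $q$ and preserves the length. If it is absent from $z$, exchange the roles of $(z',p)$ and $(z,q)$.

\smallskip
\noindent\textbf{Case 2.} Only $z'$ has a point, say at $p$.

By $(*)$, $z'$ contains $\ty p\ty p$, so $|z'|\ge|z|+1$, and $z$ contains an edge $\ty{pq}$ with $q\ne p$. If $z'$ has an edge $\ty{qr}$, then $r\ne p$ because no type is shared. In this case (M2) creates $\ty{pq}$ in $z'$ and lowers its length by $1$. Otherwise $z'$ has a point at $q$. By $(*)$ it then contains $\ty p\ty p\ty q\ty q$ with $q$ mixed, so $|z'|\ge|z|+2$. Now (M3) creates $\ty{pq}$ in $z'$ and lowers its length by $2$.

\smallskip
\noindent\textbf{Case 3.} Neither has a point.

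Take an edge $\ty{pq}$ of $z$, where possibly $p=q$. As this type is absent from $z'$, there are two factors $\ty{pr}\ty{qs}$ in $z'$. The move (M1) turns them into $\ty{pq}\ty{rs}$, unless $r=s$ is mixed. In that event $r\ne p,q$, so $z$ has a further edge $\ty{rr'}$. Here $r'\ne q$, because $\ty{qr}$ occurs in $z'$. Hence (M1) turns the factors $\ty{pq}\ty{rr'}$ of $z$ into $\ty{pr}\ty{qr'}$, and $\ty{pr}$ occurs in $z'$. Neither move changes the length.
\end{proof}

\begin{proposition}\label{prop:exact}
We have $\cmon(H)=\cat(H)=N$, $\Delta(H)=[1,N-2]$, and $\rho(H)=N/2$. If $k=0$ and $[p]=0$ for all $p\in\mathcal P^*$, then $\mathsf t(H)=2$.
\end{proposition}

\begin{proof}
If $k\ge1$, take an odd local atom $x$ at a mixed prime $p$, and write $x^2=x_1x_2$ with $x_1,x_2$ even. For an odd regular prime $\qq$, the relation $(x\qq)(x\qq)=x_1x_2(\qq^2)$ exhibits the lengths $2$ and $3$. If $k\ge2$, take likewise $y^2=y_1y_2$ at a second mixed prime. Then $(xy)(xy)=x_1x_2y_1y_2$ has the lengths $2$ and $4$. A factorization of length $3$ would consist of two points and one edge joining the two primes. It would contain exactly one odd local atom at $p$, which contradicts $[x^2]=0$.

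So in all cases $[1,N-2]\subset\Delta(H)$ and $\rho(H)\ge N/2$. The formulas for $\cmon(H)$, $\cat(H)$ and $\Delta(H)$ now follow from \eqref{eq:basic} and Proposition~\ref{prop:mon}.

To bound $\rho(H)$, put $w(a)=\sum_pw_p\,\ell(a_p)$, where $w_p=1$ if all local atoms at $p$ are odd, and $w_p=2$ otherwise. A point has weight $2$. The weight of an edge is $2$ plus the number of its mixed ends, and these ends are distinct primes. Thus $2\le w(u)\le N$ for every atom $u$ of $H$. Hence $2|z'|\le w(a)\le N|z|$ for all $z,z'\in\mathsf Z(a)$, and $\rho(H)\le N/2$.

Finally, let $k=0$ and $[p]=0$ for all $p\in\mathcal P^*$. Then $H$ is half-factorial, and all odd local atoms are regular primes. Let $z\in\mathsf Z(a)$, and let $u\mid a$ be an atom of $H$. We claim that $u$ divides a product of at most two factors of $z$. If $u$ is an edge, this holds because $u$ is a product of two prime elements of $D$. If $u$ is a point at $p$, then $a_p$ is the product of the points of $z$ at $p$, and the claim follows from \eqref{eq:exchange}. Therefore $2=\cat(H)\le\mathsf t(H)\le2$.
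\end{proof}

\subsection*{The final proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) If $|G|=1$, then $H=D$ is half-factorial, and $\min\Delta(H)=0$.

(2) Lemma~\ref{lem:one} gives $1\in\Delta(H)$. Hence $\rho(H)>1$, and $\cat(H)\ge3$ by \eqref{eq:basic}. The upper bound is Proposition~\ref{prop:cat}.

(3) Since $\mathsf D(G)=2$, the first assertions follow from Proposition~\ref{prop:cat}, \eqref{eq:basic} and Lemma~\ref{lem:one}. In exponent $1$, Proposition~\ref{prop:exact} gives the formulas. They show that $\cmon(H)=2$, $\cat(H)=2$ and half-factoriality are each equivalent to $k=0$. If $[\pp]=0$ for all $\pp\in\mathcal P^*$, then $k=0$ implies $\mathsf t(H)=2$ by the same proposition. Conversely, $\mathsf t(H)=2$ implies $\cat(H)=2$.
\end{proof}

\section{Consequences and refinements of the main theorem}\label{sec:cons}

The first induction uses no number theory, so it applies to other monoids as well.

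\begin{corollary}
Let $D$ be any reduced half-factorial monoid, let $\varphi$ be a homomorphism from $D$ to a finite abelian group $G$, and let $H=\varphi^{-1}(0)$. Then
\[
\cat(H)\le\max\{2\mathsf D(G),\ \mathsf D(G)+\cat(D)-1\}.
\]
\end{corollary}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:cat} with this maximum in place of $2m$. The induction step needs only $n\ge2m+1$ and $n-\cat(D)\ge m$, and both hold when $n$ exceeds the maximum.
\end{proof}

The extra hypothesis in the assertion on the tame degree is also necessary.

\begin{corollary}
Let $\OO$ be as in Theorem~\ref{main}, with $|G|=2$ and all localizations of exponent $1$. Then $\mathsf t(\OO)=2$ if and only if $k=0$ and $[\pp]=0$ for all $\pp\in\mathcal P^*$.
\end{corollary}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:exact}, and $\mathsf t(\OO)=2$ forces $\cat(\OO)=2$ and hence $k=0$. Suppose that $k=0$ and $[\pp]\ne0$ for some $\pp\in\mathcal P^*$. As $\OO_\pp$ is not factorial, there are local atoms $x\ne y$ at $\pp$, and both are odd. Take odd regular primes $\qq\ne\mathfrak r$, and consider the factorization $z=(x\qq)(x\qq)(\mathfrak r^2)$. By \eqref{eq:exchange}, the atom $y\mathfrak r$ divides the product of these three factors, but it divides no product of two of them. A factorization of the same element containing $y\mathfrak r$ therefore has no atom in common with $z$. Hence $\mathsf t(\OO)\ge3$.
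\end{proof}

\end{document}
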